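\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Self-similar wreath products]{A short proof of the Dantas--Sidki theorem on self-similar wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20E08, 20E22}
\keywords{Self-similar groups, virtual endomorphisms, wreath products.}

\begin{abstract}
Dantas and Sidki showed that if a wreath product $B\wr X$ of abelian groups is self-similar and $X\neq 1$ is torsion-free, then $B$ has finite exponent. We derive this from one commutator identity and the fact that a nontrivial translation preserves no finite nonempty subset of $X$. The method also gives the same conclusion for every infinite abelian group $X$.
\end{abstract}

\maketitle

\section{Introduction}

We call a group \emph{self-similar of degree $m$} if it has a faithful state-closed action on the rooted $m$-ary tree which is transitive on the first level. Such an action is governed by a single homomorphism $f:H\rightarrow G$ from a subgroup $H$ of index $m$ \cite{NekSid}. To rule the action out, one looks for a nontrivial normal subgroup of $G$ inside $H$ which $f$ maps into itself.

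Many restricted wreath products of abelian groups are self-similar. Examples are the lamplighter group \cite{GrigZuk}, the groups $C_{p}\wr \mathbb{Z}^{d}$ \cite{DanSid1}, and the groups $B\wr \mathbb{Z}^{d}$ with $B$ finite \cite{BarSid}. The group $\mathbb{Z}\wr \mathbb{Z}$ has a faithful state-closed action which is intransitive on the first level \cite{DSS}. That it has no transitive one follows from the main theorem of Dantas and Sidki \cite[Theorem 1]{DanSid}, which we reprove in the following form.

\begin{theorem}\label{main}
Let $B$ and $X$ be abelian groups, with $X$ nontrivial and torsion-free. If $B\wr X$ is self-similar of degree $m$, then $B^{m}=1$. Thus $B$ is a torsion group of finite exponent, and $\mathbb{Z}\wr \mathbb{Z}$ is not self-similar.
\end{theorem}

The condition $X\neq 1$ is implicit in \cite{DanSid}. It is necessary, since $\mathbb{Z}$ is self-similar.

The proof in \cite{DanSid} has four lemmas and a modification of $(H,f)$ imported from \cite{DanSid1}. Berlatto, Dantas and Santos \cite[Proposition 4.1]{BDS} gave a four-step version of it, which is the shortest earlier proof we know. From these papers we take the aim of showing that $A^{m}$ is $f$-invariant, where $A$ is the base group. We also take from them the centralizer argument which shows that $f$ maps $A\cap H$ into $A$.

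The simplification is in the invariance of $A^{m}$, which is the bulk of both proofs. They obtain it by choosing a transversal of $A\cap H$ in $A$, following the cosets of a sequence of translates of an element, and moving two families of supports apart. We instead take an element $y$ in the normal core of $H$, so that $[a,y]\in H$ for every $a\in A$, and apply $f$ to the identity
\[
[a^{m},y]=[a,y]^{m}.
\]
The invariance then follows from a second use of the same centralizer argument, this time modulo $A^{m}$. No transversal, modification of $(H,f)$ or division into cases is needed.

The identity also lets us allow torsion in $X$. We have not found the resulting statement in the literature.

\begin{theorem}\label{infinite}
Let $B$ and $X$ be abelian groups, with $X$ infinite. If $B\wr X$ is self-similar, then $B$ has finite exponent.
\end{theorem}

The proof of Theorem \ref{main} does not depend on Theorem \ref{infinite}.

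\section{Preliminaries}

Maps act on the right, $a^{g}=g^{-1}ag$ and $[a,g]=a^{-1}a^{g}$. For an abelian group $C$ and an integer $n\geq 0$ we write $C^{n}=\{c^{n}\mid c\in C\}$. In particular, $C^{0}=1$.

\subsection{State-closed groups and virtual endomorphisms}

1. The vertices of the rooted $m$-ary tree are the words over $\{1,\dots ,m\}$. An automorphism $g$ has \emph{states} $g_{1},\dots ,g_{m}$, defined by $(iw)^{g}=i^{g}w^{g_{i}}$. A group of automorphisms is \emph{state-closed} if it contains the states of all its elements.

2. A \emph{similarity pair} $(H,f)$ for a group $G$ consists of a subgroup $H$ of finite index and a homomorphism $f:H\rightarrow G$. The pair is \emph{simple} if the only subgroup $K\leq H$ with $K\trianglelefteq G$ and $K^{f}\leq K$ is the trivial one.

The following is the easy half of the criterion of Nekrashevych and Sidki \cite{NekSid}, on which the earlier proofs also rest. We recall the standard argument.

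\begin{lemma}\label{pair}
A self-similar group $G$ of degree $m$ has a simple similarity pair $(H,f)$ with $[G:H]=m$.
\end{lemma}

\begin{proof}
Let $H$ be the stabilizer of the letter $1$ and let $h^{f}=h_{1}$. Suppose $K\leq H$ is normal in $G$ and $K^{f}\leq K$. Given $k\in K$ and a letter $i$, choose $g\in G$ with $1^{g}=i$. As $gkg^{-1}\in K$, the element $k$ fixes $i$, and $g_{1}k_{i}g_{1}^{-1}=(gkg^{-1})^{f}\in K$. Since $g_{1}\in G$, we get $k_{i}\in K$. By induction $K$ fixes every level, so $K=1$.
\end{proof}

\subsection{Wreath products}

Let $B$ and $X$ be abelian and let $G=B\wr X=A\rtimes X$. Here $A$ is the group of finitely supported functions $X\rightarrow B$, and $A^{n}$ consists of those with values in $B^{n}$. An element $g\in G$ acts on $A$ as translation by its image $\bar{g}\in X$.

Since $A$ and $X$ are abelian, we have $G'\leq A$, and the map $a\mapsto [a,g]$ is an endomorphism of $A$ which commutes with conjugation by $G$. Hence
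\[
[A^{n},g]=\{[k,g]\mid k\in A^{n}\}
\]
is a normal subgroup of $G$ contained in $A^{n}$.

\begin{lemma}\label{support}
Suppose $X$ is torsion-free. Let $a\in A$, $g\in G\setminus A$ and $n\geq 0$. If $[a,g]\in A^{n}$, then $a\in A^{n}$. In particular (for $n=0$), $g$ commutes with no nontrivial element of $A$.
\end{lemma}

\begin{proof}
The functions $a$ and $a^{g}$ agree modulo $B^{n}$, so the finite set $S=\{x\in X\mid a(x)\notin B^{n}\}$ satisfies $S\bar{g}=S$. As $\bar{g}$ has infinite order, $S$ is empty.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $(H,f)$ be a simple similarity pair for $G=B\wr X$ with $[G:H]=m$, and suppose that $A^{m}\neq 1$. Put $A_{0}=A\cap H$. The index $[A:A_{0}]=[AH:H]$ divides $m$, so $A^{m}\leq A_{0}$. The normal core $N$ of $H$ has finite index in $G$, so there is a nontrivial $y\in N\cap X$. Then $[a,y]\in A\cap N\leq A_{0}$ for all $a\in A$.

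The normal subgroup $[A^{m},y]\leq H$ is nontrivial by Lemma \ref{support}, so by simplicity it is not contained in $\ker f$. Choose $k\in A^{m}$ with
\[
c=[k,y]^{f}=[k^{f},y^{f}]\neq 1.
\]
The element $c$ lies both in $G'\leq A$ and in the abelian group $A_{0}^{f}$. So Lemma \ref{support} gives $A_{0}^{f}\leq A$. In particular $k^{f}\in A$, and $c\neq 1$ forces $y^{f}\notin A$.

Now for every $a\in A$ we have $(a^{m})^{f}\in A$ and
\begin{equation}\label{key}
[(a^{m})^{f},y^{f}]=[a^{m},y]^{f}=\left( [a,y]^{f}\right) ^{m}\in A^{m}.
\end{equation}
By Lemma \ref{support}, $(a^{m})^{f}\in A^{m}$. Thus $f$ maps the nontrivial normal subgroup $A^{m}$ into itself, contrary to simplicity. Hence $A^{m}=1$, that is, $B^{m}=1$. \qed

\section{Proof of Theorem \ref{infinite}}

Here $X$ is any infinite abelian group, and Lemma \ref{support} takes the following form.

\begin{lemma}\label{support2}
Let $a\in A$ and $n\geq 0$, and let $E\leq G$ have infinite image in $X$. If $[a,g]\in A^{n}$ for all $g\in E$, then $a\in A^{n}$.
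\end{lemma}

\begin{proof}
The finite set $S=\{x\in X\mid a(x)\notin B^{n}\}$ is invariant under translation by the infinite group $\bar{E}$, so it is empty.
\end{proof}

Suppose that $B$ has infinite exponent and that $(H,f)$ is a simple similarity pair for $G=B\wr X$. Define $m$, $A_{0}$ and $N$ as in Section 3, and put $Y=N\cap X$. Then $Y$ is infinite, $1\neq A^{m}\leq A_{0}$, and $[a,y]\in A_{0}$ for all $a\in A$ and $y\in Y$. We first note:
\begin{equation}\label{nonzero}
\text{if }Z\leq Y\text{ is infinite, then }[k^{f},z^{f}]\neq 1\text{ for some }k\in A^{m},\ z\in Z.
\end{equation}
Indeed, Lemma \ref{support2} with $n=0$ gives $z\in Z$ with $[A^{m},z]\neq 1$. By simplicity, this normal subgroup is not contained in $\ker f$.

Taking $Z=Y$ in (\ref{nonzero}), we obtain a nontrivial element of $A$ which lies in the abelian group $A_{0}^{f}$. By Lemma \ref{support2}, the image of $A_{0}^{f}$ in $X$ is finite. Therefore
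\[
A_{1}=\{a\in A_{0}\mid a^{f}\in A\}
\]
has finite index in $A$, and it is normal in $H$. The subgroup $H_{1}=A_{1}(X\cap H)$ of $H$ then has finite index in $G$ and meets $A$ in $A_{1}$. The restriction of $f$ to $H_{1}$ is still simple. We replace $H$ by $H_{1}$ and redefine $m$, $A_{0}$, $N$ and $Y$ accordingly. Now $A_{0}^{f}\leq A$, and (\ref{nonzero}) holds for the new pair, since it was proved for every simple pair.

As $A$ is abelian, (\ref{nonzero}) shows that the subgroup $\{y\in Y\mid y^{f}\in A\}$ is finite. So $Y^{f}$ has infinite image in $X$. The computation (\ref{key}) is valid for all $a\in A$ and $y\in Y$, and Lemma \ref{support2} with $E=Y^{f}$ yields $(a^{m})^{f}\in A^{m}$. Thus $f$ maps $A^{m}$ into itself, contrary to simplicity. \qed

\medskip
The hypothesis that $X$ is infinite cannot be weakened. For finite $X$ and $G=\mathbb{Z}\wr X$, take $H=A^{2}$ and $f:a^{2}\mapsto a$. A subgroup of $H$ which $f$ maps into itself lies in $\bigcap_{j}A^{2^{j}}=1$, so the pair is simple. By the converse half of the criterion in \cite{NekSid}, a group with a simple similarity pair is self-similar. Hence, for abelian $X$, the group $\mathbb{Z}\wr X$ is self-similar exactly when $X$ is finite.

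\end{document}
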